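\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\norm}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\sem}[1]{[\![ #1 ]\!]}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Well-posedness and ill-posedness of\\ Hibler's dynamical sea-ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the fully coupled dynamical sea-ice model of {\it W.D. Hibler, Journal of Physical Oceanography, 1979}, is not well-posed among solutions with Lipschitz velocity. For the unregularized plastic rheology, generic smooth unidirectional data admit infinitely many local solutions, with thickness bounded away from zero. Uniqueness also fails under Hibler's cut-off of the viscosities, for smooth data whose strain rate exceeds the plastic threshold by an arbitrarily small amount. These examples include wind and water drag, but no rotation or thermodynamics. Conversely, with all terms present, we prove local well-posedness and weak-strong uniqueness below that threshold, and at all strain rates for the usual smooth regularizations. Here the thickness and the compactness need only be H\"older continuous, and the constraint $A\le1$ is not regularized.
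\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The sea-ice model and the main results}

Most climate simulations describe the polar ice cover by the viscous-plastic model of Hibler \cite{Hibler} or by one of its descendants. The unknowns are the ice velocity $\vec u$, the mean thickness $h>0$, and the compactness $A\in[0,1]$. Following Liu, Thomas, and Titi \cite{LTT}, we work in $\Omega:=\mathbb T^2=\mathbb R^2/\mathbb Z^2$ with the system
\begin{subequations}\label{sys}
\begin{gather}
\rho h(\dt\vec u+\vec u\cdot\nabla\vec u)+\nabla p=\dv(p\Sigma)+\mathcal F,\qquad \Sigma\in\partial\Phi(e(\vec u)),\label{sys-u}\\
\dt h+\dv(h\vec u)=\mathcal S_h,\\
\dt A+\dv(A\vec u)=\mathcal S_A+\chi A\,\dv\vec u,
\end{gather}
\end{subequations}
where $e(\vec u):=\sym\nabla\vec u$, the potential $\Phi$ is a convex function on symmetric matrices, and, for a parameter $\omega\in[0,1)$,
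\begin{subequations}
\begin{align}
p&:=c_ph\exp(c_aA),\\
\mathcal F&:=-\rho h\eta\vec u^\perp+\boldsymbol\tau_{\rm a}+c_{\rm w}|\vec U_{\rm w}-\vec u|R_\theta(\vec U_{\rm w}-\vec u),\\
\mathcal S_h&:=f\bigl(h/(A+\omega)\bigr)A+(1-A)f(0),\\
\mathcal S_A&:=\frac{f(0)^+}{h_0}(1-A)-\frac{A}{4h}\Bigl(\sqrt{\mathcal S_h^2+\omega^2}-\mathcal S_h\Bigr).
\end{align}
\end{subequations}
Here $\rho,c_p,h_0>0$, $c_a,c_{\rm w}\ge0$, the Coriolis parameter $\eta$, the wind stress $\boldsymbol\tau_{\rm a}$, and the water velocity $\vec U_{\rm w}$ are constants. The matrix $R_\theta$ is the rotation by the turning angle $\theta$, and $f$ is the growth rate. The ridging factor $\chi$ is given by
\begin{equation}\label{chi}
\begin{cases}
\chi=\omega/(1-A+\omega)&\text{if }\omega>0,\\
0\le\chi\le1,\quad\chi\,(1-A)=0,\quad\chi\,\dv\vec u\le0&\text{if }\omega=0.
\end{cases}
\end{equation}
The case $\omega>0$ is the regularization used in \cite{LTT}. The case $\omega=0$ is the original model, in which only compact, converging ice ridges. There $\chi$ may be replaced by the characteristic function of $\{A\ge1\}$ wherever the ice is not melting (see Section \ref{sec:ode}). Intermediate values are needed when compact ice melts and converges at once.

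Let $\triangle(e):=\bigl((\tr e)^2+2\kappa|e-\frac12(\tr e)\mathbb I_2|^2\bigr)^{1/2}$, where $\kappa^{-1/2}$ is the aspect ratio of Hibler's yield ellipse. For $\varepsilon\ge0$ and $\triangle_*>0$, the potentials of interest are
\begin{subequations}
\begin{align}
\Phi^{\rm S}_\varepsilon&:=\sqrt{|e|^2+\varepsilon^2/4}+\sqrt{(\tr e)^2+\varepsilon^2},\\
\Phi^{\rm H}_\varepsilon&:=\sqrt{\triangle^2+\varepsilon^2},\\
\Phi^{\rm VP}&:=\begin{cases}\triangle^2/(2\triangle_*)&\text{if }\triangle\le\triangle_*,\\ \triangle-\triangle_*/2&\text{if }\triangle\ge\triangle_*.\end{cases}
\end{align}
\end{subequations}
The first gives the simplified rheology of \cite{LTT}, and the second gives Hibler's elliptic rheology. Both are unregularized when $\varepsilon=0$. The third gives the cut-off of \cite{Hibler}, in which $\triangle$ is replaced by $\max\{\triangle,\triangle_*\}$ in the viscosities.

The well-posedness theory of the coupled system has so far concerned regularized versions. Liu, Thomas, and Titi \cite{LTT} proved local well-posedness for $\Phi^{\rm S}_\varepsilon$ with $\varepsilon,\omega>0$ and data in $H^3$. Brandt, Disser, Haller-Dintelmann, and Hieber \cite{BDHH} treated $\Phi^{\rm H}_\varepsilon$, $\varepsilon>0$, with diffusion added to the equations for $h$ and $A$. Brandt \cite{Brandt} removed this diffusion. His result, set in bounded domains, requires $h,A\in W^{1,q}$ with $q>2$, and $0<A<1$, so that ridging does not occur. For the cut-off and the unregularized rheologies, global weak solutions are known for the momentum equation with prescribed mass and strength \cite{DD,DGH,Schneider} and for a plastic Burgers equation \cite{LTT2}. See \cite{BLTT} for a regularized elastic-viscous-plastic model.

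The well-posedness of the coupled system with $\varepsilon=\omega=0$ is posed as an open problem in \cite{LTT}, and again in \cite{LTT2}. Gray and Killworth \cite{GK} and Gray \cite{Gray} found that its linearization around divergent flows can be ill-posed. To our knowledge, neither an existence theorem nor a non-uniqueness theorem was available for the nonlinear system.

All our results concern one class of solutions. A {\it Lipschitz solution} in $[0,T]$ is a triple with
\begin{equation}\label{class}
\begin{gathered}
\vec u\in C([0,T]\times\Omega)\cap L^\infty(0,T;W^{1,\infty}(\Omega)),\\
h>0,\qquad h,\,1/h\in L^\infty((0,T)\times\Omega),\qquad0\le A\le1,
\end{gathered}
\end{equation}
which satisfies \eqref{sys} and the initial conditions in the sense of distributions. Here \eqref{sys-u} is written in conservation form, and $\Sigma$, $\chi$ are bounded measurable functions for which $\Sigma\in\partial\Phi(e(\vec u))$ and \eqref{chi} hold almost everywhere.

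\begin{thm}\label{thm:wp}
Let $\alpha\in(0,1)$ and $\omega\in[0,1)$. Let $f$ be bounded and Lipschitz on $[0,\infty)$, with $rf'(r)$ bounded if $\omega=0$. Let $\Phi$ be convex with locally Lipschitz gradient, and smooth with positive definite Hessian in an open set $\mathcal O$. Consider initial data
\begin{equation}
\begin{gathered}
\vec u_\ini\in C^{1+\alpha}(\Omega),\qquad h_\ini,A_\ini\in C^\alpha(\Omega),\\
h_\ini>0,\qquad0\le A_\ini\le1,\qquad e(\vec u_\ini)\in\mathcal O\quad\text{in }\Omega.
\end{gathered}
\end{equation}
Then, for some $T>0$, system \eqref{sys} has a Lipschitz solution in $[0,T]$ with
\begin{equation}
\vec u\in L^\infty(0,T;C^{1+\alpha})\cap C([0,T];C^1),\qquad h,A\in L^\infty(0,T;C^\alpha).
\end{equation}
It is unique among all Lipschitz solutions. Moreover, any Lipschitz solution $(\tilde{\vec u},\tilde h,\tilde A)$ in $[0,T']$, $T'\le T$, satisfies
\begin{equation}\label{stab}
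\sup_{0\le t\le T'}\norm{\vec u-\tilde{\vec u},h-\tilde h,A-\tilde A}{L^2}\le C\norm{\vec u_\ini-\tilde{\vec u}_\ini,h_\ini-\tilde h_\ini,A_\ini-\tilde A_\ini}{L^2}^\alpha,
\end{equation}
where $C$ depends on the second solution only through its bounds in \eqref{class}.
\end{thm}

For $\Phi^{\rm S}_\varepsilon$ and $\Phi^{\rm H}_\varepsilon$ with $\varepsilon>0$, the set $\mathcal O$ is the whole space. For $\Phi^{\rm VP}$, the condition on the strain rate reads $\max\triangle(e(\vec u_\ini))<\triangle_*$. The next two theorems show that one can neither take $\varepsilon=0$ nor raise the threshold $\triangle_*$. In both we assume
\begin{equation}\label{U}
\omega=0,\quad f\equiv0,\quad\eta=\theta=0,\quad\boldsymbol\tau_{\rm a}=(\tau_{\rm a},0),\quad\vec U_{\rm w}=(U_{\rm w},0).
\end{equation}
We call $(\vec u,h,A)$ {\it unidirectional} if it is independent of $x_2$ and $\vec u=(u,0)$.

\begin{thm}\label{thm:plastic}
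Assume \eqref{U}, and let $\Phi=\Phi^{\rm S}_0$ or $\Phi=\Phi^{\rm H}_0$. Consider any $C^\infty$ unidirectional data with $h_\ini>0$ and $0\le A_\ini<1$, such that all critical points of $u_\ini=u_\ini(x_1)$ are non-degenerate. If $c_{\rm w}>0$, assume also that $u_\ini\ne U_{\rm w}$ everywhere. Then, for some $T>0$, system \eqref{sys} has infinitely many Lipschitz solutions in $[0,T]$ with these data. Infinitely many of them remain distinct in any shorter interval $[0,T']$, $T'>0$.
\end{thm}

\begin{thm}\label{thm:vp}
Assume \eqref{U}, and let $\Phi=\Phi^{\rm VP}$. For every $\triangle'>\triangle_*$ there are $C^\infty$ unidirectional data with $h_\ini>0$, $0<A_\ini<1$, and $\max\triangle(e(\vec u_\ini))<\triangle'$, for which the conclusion of Theorem \ref{thm:plastic} holds.
\end{thm}

With $\Phi^{\rm S}_0$, Theorem \ref{thm:plastic} concerns system (1.1) of \cite{LTT}, in the subdifferential formulation suggested there. It answers the well-posedness question negatively for every notion of solution that includes the Lipschitz ones. An energy inequality does not restore uniqueness, since Lipschitz solutions satisfy the kinetic energy identity. In Section \ref{sec:noeps} we also show that the $H^3$ estimate of \cite{LTT} cannot be made uniform in $\varepsilon$.

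We now describe the strategy. Theorem \ref{thm:wp} is proved in Lagrangian coordinates, as in \cite{Brandt}. There the constraint $A\le1$ becomes a reflection problem of Skorokhod type \cite{Sk} for each particle. Keeping the momentum equation in divergence form, we never differentiate $h$ or $A$ in space. As in \cite{LTT}, uniqueness rests on the monotonicity of the stress.

Theorems \ref{thm:plastic} and \ref{thm:vp} exploit the mechanism found in \cite{GK,Gray}: diverging ice becomes thinner, and therefore weaker. Under a decreasing tensile stress, a particle may keep yielding, or it may stop yielding at any time. We first construct smooth mixtures of these histories, and then separate the mixtures by convex integration. For this method see \cite{MS,DLS}; related one-dimensional non-uniqueness results are \cite{Hollig,KK}. In the latter two works the flux is a non-monotone function of the gradient. Here the stress is monotone in the strain rate, and a particle that has stopped yielding cannot start again. We respect this irreversibility by using oscillations in the particle label only.

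We mention what is not proved. Theorems \ref{thm:plastic} and \ref{thm:vp} are restricted to \eqref{U}, which suffices to disprove well-posedness but does not cover every choice of the physical parameters. We do not obtain existence for general two-dimensional data when $\varepsilon=0$. As in \cite{LTT,Brandt}, all results are local in time and exclude open water.

The paper proceeds as follows. Section \ref{sec:scheme} sets up the Lagrangian scheme, and Section \ref{sec:wp} proves Theorem \ref{thm:wp}. Section \ref{sec:ci} contains the convex integration. It is applied in Sections \ref{sec:plastic} and \ref{sec:vp} to prove Theorems \ref{thm:plastic} and \ref{thm:vp}, respectively.

\subsection{Notations}

We write $\norm{\psi,\phi}{\mathcal X}:=\norm{\psi}{\mathcal X}+\norm{\phi}{\mathcal X}$, $\psi^+:=\max\{\psi,0\}$, $\vec u^\perp:=(-u_2,u_1)$, and $(\nabla\vec u)_{ij}:=\partial_ju_i$. The symbol $X\lesssim Y$ means $X\le CY$, and $X\simeq Y$ means $X\lesssim Y\lesssim X$. The positive constants $c,C$ may change between lines. The spatial H\"older seminorm is $[\,\cdot\,]_\alpha$, and
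\[
\sem{\vec w}:=\sup_t[\nabla\vec w(t)]_\alpha+\sup_{t\ne t'}\frac{\norm{\vec w(t)-\vec w(t')}{L^\infty}}{|t-t'|^{(1+\alpha)/2}}.
\]
The inequality $\norm{\nabla\psi}{L^\infty}\lesssim r^{-1}\norm{\psi}{L^\infty}+r^\alpha[\nabla\psi]_\alpha$, with $r=|t-t'|^{1/2}\le1$, gives
\begin{equation}\label{interp}
\norm{\vec w(t)-\vec w(t')}{C^1}\lesssim|t-t'|^{\alpha/2}\sem{\vec w}.
\end{equation}

\section{A Lagrangian scheme to solve \eqref{sys}}\label{sec:scheme}

The hypotheses of Theorem \ref{thm:wp} are in force in Sections \ref{sec:scheme} and \ref{sec:wp}.

\subsection{The Lagrangian form of \eqref{sys}}

The flow $\vec X(t,y)$ of a Lipschitz solution is bi-Lipschitz in $y$ and Lipschitz in $t$. Put $\vec v:=\vec u\circ\vec X$, $G:=\nabla\vec X$, and $J:=\det G$. We keep the letters $h,A,\chi$ for their compositions with $\vec X$, and set $q:=(G,h,A)$ and $m:=\rho Jh$. Changing variables in the weak formulation shows that \eqref{sys} is equivalent to
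\begin{gather}
\dt G=M,\qquad\dt h=\mathcal S_h-hd,\qquad\dt A=\mathcal S_A-(1-\chi)Ad,\label{ode}\\
m\dt\vec v=\dv\mathbb S(q,\nabla\vec v)+J\mathcal F,\label{mom}
\end{gather}
where $M=\nabla\vec v$, $d:=\tr(MG^{-1})$, $G(0)=\mathbb I_2$, and
\[
\mathbb S:=\partial_MW,\qquad W(q,M):=Jp\,\bigl(\Phi(\sym(MG^{-1}))-\tr(MG^{-1})\bigr).
\]
The function $W$ is convex in $M$, and $\mathbb S$ is locally Lipschitz.

Since $\dt m=\rho J\mathcal S_h$ is bounded, we may read $m\dt\vec w$ as $\dt(m\vec w)-\vec w\dt m$. If $\vec w\in L^2(0,T;H^1)$ and $m\dt\vec w\in L^2(0,T;H^{-1})$, mollification in time gives
\[
2\langle m\dt\vec w,\vec w\rangle=\frac{d}{dt}\int m|\vec w|^2\,dy-\int\dt m\,|\vec w|^2\,dy.
\]
This justifies the energy estimates below.

\subsection{Solvability of \eqref{ode} and the bounds $0\le A\le1$}\label{sec:ode}

Fix a particle and a bounded measurable function $M(t)$. By the hypotheses on $f$, the terms $\mathcal S_h,\mathcal S_A$ are locally Lipschitz in $\{h>0,\ 0\le A\le1\}$. Moreover, $\mathcal S_A\ge0$ at $A=0$ and $\mathcal S_A\le0$ at $A=1$. If $\omega>0$, then $\chi=1$ at $A=1$, so \eqref{ode} is a Lipschitz system which preserves $0\le A\le1$.

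If $\omega=0$, put $r:=-\chi Ad$. The equation for $A$ then gives
\begin{equation}\label{refl}
\dt A=\mathcal S_A-Ad-r,\qquad A\le1,\qquad r\ge0,\qquad r(1-A)=0.
\end{equation}
Conversely, suppose that \eqref{refl} holds. Since $\dt A=0$ almost everywhere in $\{A=1\}$, we have $0\le r=\mathcal S_A-d\le-d$ there. Thus \eqref{chi} holds with $\chi:=-r/d$ in $\{r>0\}$ and $\chi:=0$ elsewhere. Where $A=1$ and $\mathcal S_h\ge0$ we have $r=-d$, which justifies the comment after \eqref{chi}.

Problem \eqref{refl} is solved by
\[
A=\Gamma\Bigl(A_\ini+\int_0^\cdot(\mathcal S_A-Ad)\,dt\Bigr),\qquad(\Gamma\psi)(t):=\psi(t)-\sup_{t'\le t}(\psi(t')-1)^+.
\]
The map $\Gamma$ is Lipschitz in the supremum norm. We extend $\mathcal S_h,\mathcal S_A$ to $A<0$ by their values at $A=0$, and obtain a local solution of \eqref{ode} by Picard iteration. It satisfies $A\ge0$, because $\dt A\ge-Ad$ whenever $A<0$.

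In both cases, the existence time and the bounds on $q$, $1/h$, $1/J$, and $\dt q$ are uniform when $M$, $h_\ini$, and $1/h_\ini$ range over bounded sets. Any two solutions with such bounds satisfy
\begin{equation}\label{odestab}
\dt|q-\tilde q|^2\lesssim|q-\tilde q|\bigl(|q-\tilde q|+|M-\tilde M|\bigr).
\end{equation}
For $\omega=0$, this uses $(r-\tilde r)(A-\tilde A)\ge0$.

\subsection{A linearization of \eqref{mom}}

Consider
\begin{equation}\label{lin}
m\dt\vec w-\dv(\mathbb A\nabla\vec w)=\dv\mathbb G+\vec b,\qquad\vec w(0)=0.
\end{equation}
We assume that $\mathbb A=\mathbb A(y)$ and $m$ satisfy, for some $c_0>0$,
\begin{gather*}
\mathbb AM:M\ge c_0|\sym M|^2,\qquad m\ge c_0,\\
\norm{\mathbb A}{C^\alpha}+\norm{m}{L^\infty C^\alpha}+\norm{\dt m}{L^\infty}\le1/c_0.
\end{gather*}
Weak solutions are unique by Korn's inequality. We claim that, for $T$ small depending on $c_0$ and $\alpha$, a solution exists and
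\begin{equation}\label{schauder}
\sem{\vec w}\le C_{c_0,\alpha}\,\mathcal D,\qquad\mathcal D:=\norm{\mathbb G}{L^\infty C^\alpha}+\norm{\vec b}{L^\infty}.
\end{equation}

We use the scaling argument of Simon \cite{Simon}. By approximation, we may assume that all coefficients and data are smooth, and that $\mathbb G,\vec b$ vanish near $t=0$. Then $\vec w$ is smooth. We extend it by zero to $t<0$, and $m$ by $m(0)$. In view of \eqref{interp}, it suffices to prove $\sem{\vec w}\lesssim\mathcal D+\norm{\vec w,\nabla\vec w}{L^\infty}$ uniformly for $T\le1$.

If this fails, there is a sequence of such problems with $\sem{\vec w_n}=1$ and $\mathcal D_n+\norm{\vec w_n,\nabla\vec w_n}{L^\infty}\to0$. Choose two points at which one of the two difference quotients in $\sem{\vec w_n}$ is at least $1/4$. Let $r_n$ be their parabolic distance, and let $(t_n,y_n)$ be one of them with the larger time. Then $r_n\to0$. For $t\le0$ and $y\in\mathbb R^2$, set
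\[
\bar{\vec w}_n(t,y):=r_n^{-1-\alpha}\bigl(\vec w_n(t_n+r_n^2t,y_n+r_ny)-\vec w_n(t_n,y_n)-r_n\nabla\vec w_n(t_n,y_n)y\bigr).
\]
We have $\sem{\bar{\vec w}_n}\le1$, and $\bar{\vec w}_n,\nabla\bar{\vec w}_n$ vanish at the origin. Hence a subsequence converges locally uniformly, together with its gradient. The limit $\bar{\vec w}$ is nonzero by the choice of the two points, and $|\bar{\vec w}|\lesssim(|y|+|t|^{1/2})^{1+\alpha}$.

In the new variables, the right-hand side of the equation for $\bar{\vec w}_n$ is
\[
r_n^{-\alpha}\dv\bigl(\mathbb G_n+\mathbb A_n\nabla\vec w_n(t_n,y_n)\bigr)+r_n^{1-\alpha}\vec b_n.
\]
Subtracting from the bracket its value at $y=0$, we see that this tends to zero in distributions. The rescaled $m_n,\mathbb A_n$ converge to constants along a subsequence, and the rescaled $\dt m_n$ is $O(r_n^2)$. Therefore $\bar{\vec w}$ solves a homogeneous constant-coefficient parabolic system, with the Legendre--Hadamard condition, in $(-\infty,0]\times\mathbb R^2$. Interior estimates in cylinders of radius $R\to\infty$ give $|\dt\bar{\vec w}|+|\nabla^2\bar{\vec w}|\lesssim R^{\alpha-1}\to0$. Thus $\bar{\vec w}=0$, a contradiction. This proves \eqref{schauder}.

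\section{Well-posedness of solutions to \eqref{sys} in the strictly convex regime}\label{sec:wp}

\subsection{Uniform bounds and existence}

Let
\[
\mathfrak X:=\{\vec w:\ \vec w(0)=0,\ \sem{\vec w}\le R\},
\]
a compact convex subset of $C([0,T];C^1)$. Given $\vec w^o\in\mathfrak X$, let $q$ solve \eqref{ode} with $M=\nabla(\vec u_\ini+\vec w^o)$. By \eqref{interp} and \eqref{odestab}, for $T$ small depending on $R$,
\[
\norm{\vec w^o}{C^1}+\norm{q-q_\ini}{L^\infty}\lesssim(1+R)T^{\alpha/2},\qquad[q]_\alpha\lesssim1+RT\le2.
\]
The constants in this subsection do not depend on $R$. Let $\mathfrak M(\vec w^o)$ be the solution of \eqref{lin} with $m=\rho Jh$ and
\begin{gather*}
\mathbb A:=\partial_M\mathbb S(q_\ini,\nabla\vec u_\ini),\qquad\vec b:=J\mathcal F(\vec u_\ini+\vec w^o,h),\\
\mathbb G:=\mathbb S(q,\nabla\vec u_\ini+\nabla\vec w^o)-\mathbb A\nabla\vec w^o.
\end{gather*}
Since $e(\vec u_\ini)\in\mathcal O$, the tensor $\mathbb A$ is admissible, and $\mathbb S$ is smooth near the range of $(q_\ini,\nabla\vec u_\ini)$. Write $\mathbb G=\mathbb S(q,\nabla\vec u_\ini)+\mathbb B\nabla\vec w^o$, where
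\[
\mathbb B:=\int_0^1\partial_M\mathbb S(q,\nabla\vec u_\ini+\sigma\nabla\vec w^o)\,d\sigma-\mathbb A.
\]
Then $\norm{\mathbb B}{L^\infty}\lesssim(1+R)T^{\alpha/2}$ and $[\mathbb B]_\alpha\lesssim1+R$. Hence \eqref{schauder} yields
\[
\sem{\mathfrak M(\vec w^o)}\le C_1\bigl(1+(1+R)^2T^{\alpha/2}\bigr).
\]
With $R:=2C_1$ and $T$ small, $\mathfrak M$ maps $\mathfrak X$ into itself. It is continuous, by \eqref{odestab}, the compactness of $\mathfrak X$, and uniqueness for \eqref{lin}. Schauder's theorem gives a fixed point $\vec w$, and $\vec v:=\vec u_\ini+\vec w$ solves \eqref{ode}--\eqref{mom}.

For small $T$, the map $\vec X=y+\int_0^t\vec v$ is a $C^{1+\alpha}$ diffeomorphism of $\Omega$. Composing with its inverse gives the solution of Theorem \ref{thm:wp}. Its strain rate stays in a compact subset of $\mathcal O$.

\subsection{Monotonicity and estimates for $\dt\vec v$}

Let $e$ range over a compact subset of $\mathcal O$, and $\tilde e$ over a bounded set. A fixed fraction of the segment from $e$ to $\tilde e$ lies in a compact subset of $\mathcal O$. By convexity,
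\[
(\nabla\Phi(e)-\nabla\Phi(\tilde e)):(e-\tilde e)\gtrsim|e-\tilde e|^2.
\]
Also, Korn's inequality for $\vec w\circ\vec X^{-1}$ gives $\norm{\sym(\nabla\vec w\,G^{-1})}{L^2}\gtrsim\norm{\nabla\vec w}{L^2}$. Let $(q,\vec v)$ be the solution just constructed, at any time, and let $(\tilde q,\tilde{\vec v})$ be any Lipschitz solution, at any time. Replacing $\tilde q$ by $q$ in $\mathbb S$ costs $O(|q-\tilde q|)$, so
\begin{equation}\label{mono}
\begin{aligned}
&\int\bigl(\mathbb S(q,\nabla\vec v)-\mathbb S(\tilde q,\nabla\tilde{\vec v})\bigr):\nabla(\vec v-\tilde{\vec v})\,dy\\
&\qquad\ge c\norm{\nabla(\vec v-\tilde{\vec v})}{L^2}^2-C\norm{q-\tilde q}{L^2}^2.
\end{aligned}
\end{equation}

\medskip
{\noindent\bf Estimate in $L^2(0,T;L^2)$.}
We use the time regularization of Landes \cite{Landes}. For $\iota>0$, let $\iota\dt\vec v_\iota+\vec v_\iota=\vec v$ and $\vec v_\iota(0)=\vec u_\ini$. Thus $\vec v_\iota(t)$ is an average of the values of $\vec v$ in $[0,t]$. The function $\vec z:=\dt\vec v_\iota=(\vec v-\vec v_\iota)/\iota$ satisfies
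\[
\iota m\dt\vec z+m\vec z=\dv\mathbb S(q,\nabla\vec v)+J\mathcal F,\qquad\vec z(0)=0.
\]
Since $W$ is convex in $M$ and $\dt q$ is bounded,
\[
\mathbb S(q,\nabla\vec v):\nabla\vec z\ge\mathbb S(q,\nabla\vec v_\iota):\nabla\vec z\ge\dt\bigl(W(q,\nabla\vec v_\iota)\bigr)-C.
\]
We test with $\vec z$, integrate in time, and let $\iota\to0$. This gives
\begin{equation}\label{dtv}
\int_0^t\norm{\dt\vec v}{L^2}^2\,dt'\lesssim t+\sup_{t'\le t}\norm{\nabla\vec v(t')-\nabla\vec u_\ini}{L^\infty}.
\end{equation}
Estimate \eqref{dtv} holds for every Lipschitz solution, and it involves $\Phi$ only through local bounds on $\Phi$ and $\nabla\Phi$. For our solution the right-hand side is $O(t^{\alpha/2})$. With $\beta:=\alpha/4$, it follows that
\begin{equation}\label{dtv2}
\int_0^Tt^{-\beta}\norm{\dt\vec v}{L^2}^2\,dt<\infty.
\end{equation}

\medskip
{\noindent\bf Estimate in $L^{4/3}(0,T;L^4)$.}
Let $D_\iota$ be the forward difference quotient in time, and let $\vec w:=D_\iota\vec v$. Then
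\[
m(t+\iota)\dt\vec w+(D_\iota m)\dt\vec v=\dv D_\iota\mathbb S+D_\iota(J\mathcal F).
\]
Since $D_\iota q$ is bounded, testing with $\vec w$ and using \eqref{mono} gives
\[
\frac{d}{dt}\int m(t+\iota)|\vec w|^2\,dy+c\norm{\vec w}{H^1}^2\lesssim1+\norm{\vec w}{L^2}^2+\norm{\dt\vec v}{L^2}^2.
\]
By Jensen's inequality and Fubini's theorem, \eqref{dtv2} also holds for $\vec w$ in $(0,T-\iota)$, uniformly in $\iota$. Multiplying by $t^{1-\beta}$, integrating, and letting $\iota\to0$, we find $\int_0^Tt^{1-\beta}\norm{\dt\vec v}{H^1}^2\,dt<\infty$. The inequality $\norm{\psi}{L^4}^2\lesssim\norm{\psi}{L^2}\norm{\psi}{H^1}$ and H\"older's inequality now yield
\begin{equation}\label{dtv3}
\begin{aligned}
\Bigl(\int_0^T\norm{\dt\vec v}{L^4}^{4/3}dt\Bigr)^3&\lesssim\int_0^T\norm{\dt\vec v}{L^2}^2\,dt\int_0^Tt^{1-\beta}\norm{\dt\vec v}{H^1}^2\,dt\int_0^Tt^{\beta-1}dt\\
&<\infty.
\end{aligned}
\end{equation}

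\subsection{Uniqueness and stability}

Let $(\tilde q,\tilde{\vec v})$ be any Lipschitz solution, in its own Lagrangian coordinates. Write $\delta\vec v:=\vec v-\tilde{\vec v}$, and similarly for the other quantities. Then
\[
\tilde m\dt\delta\vec v=\dv\delta\mathbb S+\delta(J\mathcal F)-\delta m\,\dt\vec v.
\]
We test with $\delta\vec v$. The last term contributes at most
\[
C\norm{\delta q}{L^2}\norm{\dt\vec v}{L^4}\norm{\delta\vec v}{L^2}^{1/2}\norm{\delta\vec v}{H^1}^{1/2}.
\]
Put $\mathcal E:=\int(\tilde m|\delta\vec v|^2+|\delta q|^2)\,dy$. From \eqref{odestab}, \eqref{mono}, and Young's inequality,
\[
\frac{d}{dt}\mathcal E\lesssim\bigl(1+\norm{\dt\vec v}{L^4}^{4/3}\bigr)\mathcal E.
\]
By \eqref{dtv3} and Gr\"onwall's inequality, $\mathcal E(t)\lesssim\mathcal E(0)$, and hence $\norm{\delta\vec X}{L^2}^2\lesssim\mathcal E(0)$. The Eulerian thickness $h$ is H\"older continuous, so
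\[
\norm{h-\tilde h}{L^2}\lesssim\norm{h\circ\tilde{\vec X}-\tilde h\circ\tilde{\vec X}}{L^2}\lesssim\norm{\delta\vec X}{L^2}^\alpha+\norm{\delta q}{L^2}.
\]
The same argument applies to $A$ and $\vec u$. This proves \eqref{stab} and completes the proof of Theorem \ref{thm:wp}.

\section{Unidirectional flows in the plastic regime}\label{sec:ci}

In this section we assume \eqref{U}, and $\Phi$ is one of $\Phi^{\rm S}_0$, $\Phi^{\rm H}_0$, $\Phi^{\rm VP}$. Subscripts $t,y,V$ denote derivatives.

\subsection{Reduction to one dimension}

Consider smooth unidirectional data with $h_\ini>0$ and $0\le A_\ini<1$. We label particles by the periodic mass coordinate $y$, where $dy=\rho h_\ini\,dx_1$, and regard the data as functions of $y$. Let $X(t,y)$ be the position of a particle. Then $X_t=u$, and $X_y=1/(\rho h)$ has initial value $V_\ini:=1/(\rho h_\ini)$. As long as $A<1$, we have $A=A_\ini V_\ini/X_y$ and $p=P(y,X_y)$, where
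\[
P(y,V):=\frac{c_p}{\rho V}\exp\Bigl(\frac{c_aA_\ini(y)V_\ini(y)}{V}\Bigr).
\]
Note that $P_V<0$, and that $P(y,\cdot)$ maps $(0,\infty)$ onto itself.

Set $k:=2$ for $\Phi^{\rm S}_0$, and $k:=\sqrt{1+\kappa}$ for the other two potentials. In all cases $k>1$. Set $z_*:=\triangle_*/k$ for $\Phi^{\rm VP}$, and $z_*:=0$ otherwise. Let $\Lambda(z):=\{z/\max\{|z|,z_*\}\}$, except that $\Lambda(0):=[-1,1]$ when $z_*=0$.

Let $\Sigma_*$ be the gradient of $\Phi^{\rm S}_0$, respectively of $\triangle$, at $\mathrm{diag}(1,0)$. It is diagonal, with first entry $k$, and $\lambda\Sigma_*\in\partial\Phi(\mathrm{diag}(z,0))$ for all $\lambda\in\Lambda(z)$. With $\Sigma=\lambda\Sigma_*$, the second component of \eqref{sys-u} is trivial, and the first becomes
\begin{subequations}\label{1d}
\begin{gather}
X_{tt}=s_y+X_yF(X_t),\label{1d-mom}\\
s=P(y,X_y)(k\lambda-1),\qquad\lambda\in\Lambda(X_{ty}/X_y),\label{1d-law}
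\end{gather}
\end{subequations}
where $F(u):=\tau_{\rm a}+c_{\rm w}|U_{\rm w}-u|(U_{\rm w}-u)$.

Consider a weak solution of \eqref{1d} with the given data, such that $X_t$ is continuous, $X_{ty}$ is bounded, and $X_t,s$ are periodic. Then $X_y=V_\ini+O(t)$. For a time depending only on the data and on $\norm{X_{ty}}{L^\infty}$, the map $X(t,\cdot)$ is bi-Lipschitz and $A<1$. We thus obtain a Lipschitz solution of \eqref{sys}, with $\chi=0$.

\subsection{Subsolutions}\label{sec:sub}

Let $\mathcal R=[0,T]\times I$, with $I=[y_-,y_+]$, and let $s>0$ be smooth in $\mathcal R$. Define $Q$ and $g$ by
\[
(k-1)P(y,Q)=s,\qquad g:=Q_t-z_*Q,
\]
and suppose that
\begin{equation}\label{Qcond}
Q(0,y)=V_\ini(y),\qquad g>0.
\end{equation}
Then $X_y=Q$ satisfies \eqref{1d-law} with $\lambda=1$. This is the history of a particle that keeps yielding.

There are other histories with the same stress. For $\tau\in[0,T]$, let $V^\tau(t,y):=Q(t,y)$ for $t\le\tau$, and let
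\[
V^\tau_t=B(y,V^\tau,s)\quad\text{for }t\ge\tau,\qquad B(y,V,s):=\frac{z_*V}{k}\Bigl(1+\frac{s}{P(y,V)}\Bigr).
\]
Since $B\ge0$ and $B(y,Q,s)=z_*Q<Q_t$, we have $V_\ini\le V^\tau\le Q$ in $[0,T]$. Hence $\lambda:=(1+s/P(y,V^\tau))/k$ lies in $(0,1]$, and $V^\tau_t/V^\tau=z_*\lambda$ for $t>\tau$. Therefore
\begin{equation}\label{branch}
\text{every $V^\tau$ satisfies \eqref{1d-law} in place of $X_y$, and }0\le V^\tau_t\le Q_t.
\end{equation}
When $z_*=0$, the particle simply becomes rigid at time $\tau$.

For $\tau\le t$, suppressing $y$, we have
\begin{equation}\label{K}
\begin{gathered}
K(t,\tau):=\partial_\tau V^\tau(t)=g(\tau)L(t,\tau),\\
L(t,\tau):=\exp\int_\tau^tB_V(y,V^\tau,s)\,dt'.
\end{gathered}
\end{equation}
Given a smooth $X$ with $X_y(0)=V_\ini$, define $\mu=\mu[X,s]$ by
\begin{equation}\label{volterra}
X_y(t)=V^0(t)+\int_0^tK(t,\tau)\mu(\tau)\,d\tau.
\end{equation}
Since $K(t,t)=g>0$, differentiation in $t$ turns \eqref{volterra} into a Volterra equation of the second kind. It has a unique smooth solution. One may think of $\mu(t,y)$ as the fraction of particles near $y$ which are still yielding. Indeed, if $\mu(\cdot,y)$ is the characteristic function of $[0,\tau]$, then \eqref{volterra} reads $X_y=V^\tau$.

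We call $(X,s)$ a {\it subsolution} in $\mathcal R$ if it is smooth, takes the initial data, satisfies \eqref{1d-mom}, $s>0$, and \eqref{Qcond}, if $F$ is smooth near the range of $X_t$, and if
\begin{equation}\label{mucond}
\mu(0,y)=1,\qquad\mu>0,\qquad\mu_t<0\qquad\text{in }\mathcal R.
\end{equation}

\begin{prop}\label{prop:ci}
Let $(X,s)$ be a subsolution in $\mathcal R$, and let $\sigma>0$. There is a solution $(\tilde X,\tilde s)$ of \eqref{1d} in $\mathcal R$ such that:
\begin{itemize}
\item[(i)] $\tilde X,\tilde X_t,\tilde s$ are Lipschitz, and equal $X,X_t,s$ when $t=0$ or $y=y_\pm$;
\item[(ii)] $|\dt^j(\tilde X-X)|+|\dt^j(\tilde s-s)|\le\sigma$ for $j=0,1,2$;
\item[(iii)] $0\le\tilde X_{ty}\le Q_t+\sigma$, and $\tilde X_t(t,\cdot)$ is strictly increasing if $z_*=0$;
\item[(iv)] $\tilde X\not\equiv X$ in $[0,T']\times I$, for every $T'\in(0,T]$.
\end{itemize}
\end{prop}

By (ii) and (iv), letting $\sigma\to0$ produces infinitely many different solutions in every $[0,T']\times I$.

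\subsection{Proof of Proposition \ref{prop:ci}}

{\noindent\bf One step.}
Let $H(\mu):=\mu(1-\mu)^3$. Then $0\le H(\mu)<\mu$ and $|H'(\mu)|<1$ for $\mu\in(0,1]$. Take $\psi,\phi\in C_c^\infty(y_-,y_+)$ with $0\le\psi\le1$ and $\int\phi=1$. Put
\[
\zeta:=\psi(y)H(\mu),\qquad\xi(t):=\int_0^tK(t,\tau)\zeta(\tau)\,d\tau.
\]
By compactness, there is $c>0$ such that, for every $N$,
\begin{equation}\label{room}
\mu+\zeta\cos Ny\ge c,\qquad\dt(\mu+\zeta\cos Ny)\le-c.
\end{equation}
Since $\mu(0,y)=1$, we have $\xi=O(t^4)$. Define
\begin{align*}
X^N&:=X+N^{-1}\xi\sin Ny+a_N(t)\phi(y),\\
s^N(t,y)&:=s(t,y_-)+\int_{y_-}^y\bigl(X^N_{tt}-X^N_yF(X^N_t)\bigr)\,dy'.
\end{align*}
This pair satisfies \eqref{1d-mom}.

The requirement $s^N(t,y_+)=s(t,y_+)$ is an ordinary differential equation $a_N''=\mathcal G_N(t,a_N,a_N')$, which we solve with $a_N(0)=a_N'(0)=0$. The oscillatory integrals in $\mathcal G_N$ tend to zero. Hence, near $[0,T]\times\{(0,0)\}$, the functions $\mathcal G_N$ converge with all derivatives to
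\[
\mathcal G(t,a,a'):=\int_I\bigl((X_y+a\phi')F(X_t+a'\phi)-X_yF(X_t)\bigr)\,dy.
\]
Since $\mathcal G(t,0,0)=0$, the solution $a_N$ exists in $[0,T]$ for large $N$, and tends to zero with all derivatives. Consequently, for each $j\ge0$, uniformly in $\mathcal R$,
\begin{equation}\label{conv}
\dt^j(X^N-X)\to0,\quad\dt^j(s^N-s)\to0,\quad\dt^j(X^N_y-X_y-\xi\cos Ny)\to0.
\end{equation}
Moreover, $\mathcal G_N(t,0,0)=O(t^2)$, so $a_N=O(t^4)$. Thus $X^N-X=O(t^4)$ and $s^N-s=O(t^2)$. It follows that the initial data and, for large $N$, conditions \eqref{Qcond} are preserved, and that $\mu^N:=\mu[X^N,s^N]$ equals $1$ at $t=0$.

The definitions of $Q,g,V^0,K$ involve no derivative in $y$. By \eqref{conv}, these functions for $s^N$ converge to those for $s$, uniformly with all derivatives in $t$ and $\tau$. Also, $\mu+\zeta\cos Ny$ solves \eqref{volterra} with left-hand side $X_y+\xi\cos Ny$, and its time derivatives are bounded independently of $N$. Applying Gr\"onwall's inequality to the differentiated equation, and then differentiating once more, we get
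\begin{equation}\label{muconv}
\dt^j(\mu^N-\mu-\zeta\cos Ny)\to0\quad\text{uniformly},\qquad j=0,1.
\end{equation}
By \eqref{room}, $(X^N,s^N)$ is a subsolution for large $N$.

\medskip
{\noindent\bf Iteration.}
Start from $(X_0,s_0):=(X,s)$, and repeat this step with nonzero cut-offs $\psi_n\uparrow1$ in $(y_-,y_+)$. By \eqref{conv} and \eqref{muconv}, we may choose the frequencies so large that the subsolutions $(X_n,s_n)$ satisfy
\begin{gather}
|\dt^j(X_{n+1}-X_n)|+|\dt^j(s_{n+1}-s_n)|\le\sigma_n\qquad(j\le n+2),\label{it1}\\
|\langle\mu_{n+1}-\mu_n,\mu_i\rangle_{L^2(\mathcal R)}|\le2^{-n}\qquad(i\le n),\label{it2}\\
\norm{\mu_{n+1}-\mu_n}{L^2(\mathcal R)}\ge\tfrac12\norm{\psi_nH(\mu_n)}{L^2(\mathcal R)}.\label{it3}
\end{gather}
Here $\sigma_n>0$ may be chosen after $(X_n,s_n)$. Taking $\sum\sigma_n$ small, we obtain a limit $(\tilde X,\tilde s)$, with uniform convergence of all time derivatives. It satisfies (ii), $\tilde s>0$, \eqref{Qcond}, and $\tilde Q_t\le Q_t+\sigma$.

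For $l>n$, \eqref{it2} gives
\[
0\le\norm{\mu_l-\mu_n}{L^2}^2\le\norm{\mu_l}{L^2}^2-\norm{\mu_n}{L^2}^2+2^{2-n}.
\]
Since $0<\mu_n\le1$, this shows first that the norms converge, and then that $\mu_n\to\tilde\mu$ strongly in $L^2(\mathcal R)$. By \eqref{it3}, $H(\tilde\mu)=0$, that is, $\tilde\mu\in\{0,1\}$ almost everywhere. Each $\mu_n$ decreases in $t$. Hence, for almost every $y$, the function $\tilde\mu(\cdot,y)$ is the characteristic function of an interval $[0,\tau(y)]$.

Passing to the limit in \eqref{volterra}, we find that $\partial_yX_n$ converges in $L^2$ to $\tilde X_y=\tilde V^{\tau(y)}$. By \eqref{branch}, the limit satisfies \eqref{1d-law} and the bounds in (iii). Equation \eqref{1d-mom} also passes to the limit. It shows that $\tilde s_y$ is bounded, and (i) follows.

If $z_*=0$, then $\dt\partial_yX_n=g_n\mu_n>0$. Thus the increments of $\dt X_n(t,\cdot)$ over intervals of length at least $|I|/(n+1)$ have a lower bound $d_n>0$. Requiring $\sum_{l\ge n}\sigma_l\le d_n/3$ for all $n$ makes $\tilde X_t(t,\cdot)$ strictly increasing.

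Finally, suppose that $\tilde X=X$ in $[0,T']\times I$. Then $\tilde s=s$ there by \eqref{1d-mom} and (i), and so $\tilde\mu=\mu$. This is impossible, since $0<\mu<1$ for $t>0$. The proposition is proved.

\section{Ill-posedness of \eqref{sys} with $\varepsilon=0$}\label{sec:plastic}

We prove Theorem \ref{thm:plastic}. Here $z_*=0$, so $\mu=X_{ty}/Q_t$. Let $\mathcal C$ be the finite set of critical points of $u_\ini$, and let $\varrho(y):=\dist(y,\mathcal C)$. By non-degeneracy, $|u_\ini'|\simeq\varrho$. For a small $c_1>0$, we first solve \eqref{1d} in
\[
D:=\{(t,y):\ y\notin\mathcal C,\ 0\le t\le c_1\varrho(y)\}.
\]
This set consists of one triangle over each arc between consecutive critical points. We then join the triangles by rigid plates.

\subsection{Solutions away from the critical points}

{\noindent\bf Arcs with $u_\ini'<0$.}
With $s:=-(k+1)P(y,X_y)$, equation \eqref{1d-mom} is a strictly hyperbolic quasilinear wave equation, since $P_V<0$. It has a smooth local solution on the whole circle with the given data \cite{Majda}. As $X_{ty}=u_\ini'+O(t)$, we have $X_{ty}<0$ in the triangles over these arcs if $c_1$ is small. There \eqref{1d-law} holds with $\lambda=-1$.

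\medskip
{\noindent\bf Arcs with $u_\ini'>0$.}
On the closed arc, prescribe at $t=0$
\[
Q=V_\ini,\qquad Q_t=u_\ini',\qquad Q_{tt}=u_\ini'+\bigl(s_y+V_\ini F(u_\ini)\bigr)_y,
\]
where $s=(k-1)P(y,Q)$. This determines $s,s_t,s_{tt}$ at $t=0$. The data and \eqref{1d-mom} then determine $\dt^jX$ at $t=0$ for $j\le4$. Let $X$ be the resulting Taylor polynomial of degree four. Define $s$ by integrating \eqref{1d-mom} in $y$ from the midpoint of the arc, where we let $s$ equal its prescribed quadratic Taylor polynomial.

The pair $(X,s)$ is smooth up to the ends of the arc, satisfies \eqref{1d-mom}, and has the prescribed derivatives at $t=0$. These were chosen so that $X_{ty}-(1-t)Q_t=t^2r$ with $r$ smooth. If $c_1$ is small and $t\le2c_1\varrho$, then $s>0$, $Q_t\simeq\varrho$, and
\[
\mu=1-t+\frac{t^2r}{Q_t}>0,\qquad\mu_t=-1+O(c_1)<0.
\]

Divide the open arc into a locally finite family of compact intervals $I_i$, in each of which $\varrho$ varies by a factor of at most two. Then $(X,s)$ is a subsolution in each rectangle $[0,c_1\max_{I_i}\varrho]\times I_i$, and these rectangles cover the triangle. We apply Proposition \ref{prop:ci} in each of them, with $\sigma\le1$. By (i), the solutions fit together.

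\medskip
We now have a solution $(\tilde X,\tilde s)$ of \eqref{1d} in $D$. By (ii), (iii), and \eqref{1d-mom}, the functions $\tilde X$, $\tilde u:=\tilde X_t$, and $\tilde s$ are Lipschitz in each triangle. In each triangle, $\tilde u(t,\cdot)$ is strictly monotone.

\subsection{Rigid plates around the critical points}

The construction resembles the growth of facets in the total variation flow \cite{GG}. Let $y=0$ be a local maximum of $u_\ini$; minima are reduced to this case by the reflection $x_1\mapsto-x_1$. Put $U_0:=u_\ini(0)$ and $P_0:=P(0,V_\ini(0))$.

\medskip
{\noindent\bf Motion of the plate.}
We have $\tilde u=u_\ini+O(t)$ and $U_0-u_\ini(y)\simeq y^2$. Let $c_2>0$ be small. For small $w>0$ and $0\le t\le c_2w$, the equation $\tilde u(t,y)=U_0-w$ has exactly one root in each of the two adjacent triangles. We denote these by $a(t,w)<0<b(t,w)$. They are continuous, by strict monotonicity, and $-a\simeq b\simeq\sqrt w$. Consider
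\begin{equation}\label{plate}
\frac{dt}{dw}=\frac{b-a}{\tilde s(t,a)-\tilde s(t,b)-F(U_0-w)\bigl(\tilde X(t,b)-\tilde X(t,a)\bigr)},\qquad t(0)=0.
\end{equation}
As $w\to0$, the denominator tends to $(k-1)P_0+(k+1)P_0>0$. So the right-hand side is continuous and comparable to $\sqrt w$. Extend it to all $t$ by projecting $t$ onto $[0,c_2w]$. Peano's theorem gives a solution $t(w)\simeq w^{3/2}$, which lies in $[0,c_2w]$ for small $w$.

Inverting, we obtain functions $U(t):=U_0-w(t)$, $a(t)$, and $b(t)$ with
\begin{equation}\label{rates}
-a(t)\simeq b(t)\simeq t^{1/3},\qquad-U'(t)\simeq t^{-1/3}.
\end{equation}
Set $u:=U(t)$ in the plate $[a(t),b(t)]$, and do the same at every critical point. For small $t$, the plates are disjoint and all remaining points belong to $D$. There we set $u:=\tilde u$. The function $u$ is continuous, uniformly Lipschitz in $y$, and locally Lipschitz in $t>0$. From now on, let $X(t):=X(0)+\int_0^tu\,dt'$.

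By \eqref{rates}, $\tilde u(t,y)-U(t)$ increases in $t$. Hence a particle $y$ that joins the plate, at a time $t_y$, stays in it. Thus $X=\tilde X$ outside the plates and at their ends, while $X_y(t,y)=\tilde X_y(t_y,y)$ inside. Put $s:=\tilde s$ outside the plates, and
\[
s(t,y):=\tilde s(t,a)+(y-a)U'-F(U)\bigl(X(t,y)-X(t,a)\bigr)\qquad\text{for }a\le y\le b.
\]
Equation \eqref{plate} says precisely that $s(t,b)=\tilde s(t,b)$. Therefore $s(t,\cdot)$ is Lipschitz for $t>0$, and \eqref{1d-mom} holds on the whole circle.

\medskip
{\noindent\bf The yield condition.}
In the plate $X_{ty}=0$, so \eqref{1d-law} amounts to
\begin{equation}\label{yield}
-(k+1)P(y,X_y)\le s\le(k-1)P(y,X_y).
\end{equation}
As $t\to0$, we have $P(y,X_y)=P_0+o(1)$ in the plate. Up to an error $o(1)$, the stress $s$ is the affine function of $y$ with values $(k-1)P_0$ at $a$ and $-(k+1)P_0$ at $b$. Since $-a\simeq b$, it remains only to check the upper bound in $[a,a/2]$ and the lower bound in $[b/2,b]$. For small $t$, both intervals lie in $D$, and $s_y\le-ct^{-1/3}$.

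Let $y\in[a,a/2]$. Since $\tilde s_y$ is bounded, $s\le\tilde s$. Since $\tilde X_{ty}\ge0$, we have $X_y\le\tilde X_y$. Hence
\[
s\le\tilde s\le(k-1)P(y,\tilde X_y)\le(k-1)P(y,X_y).
\]

Let $y\in[b/2,b]$. Then
\[
ct^{-1/3}(t-t_y)\le U(t_y)-U(t)=\tilde u(t_y,y)-\tilde u(t,b)\le C(t-t_y)+C(b-y),
\]
so $t-t_y\le b-y$ for small $t$. In this triangle $\tilde X$ is smooth up to the boundary. Consequently,
\[
-(k+1)P(y,X_y)=\tilde s(t_y,y)\le\tilde s(t,b)+C(b-y)\le s(t,y).
\]
This proves \eqref{yield}, and we have a Lipschitz solution in some interval $[0,T]$.

The time $T$ depends only on the uniform bounds above and on the solution near $\mathcal C$. Fix one rectangle over an arc with $u_\ini'>0$, and take $T$ so small that no plate reaches it. We may then vary the solution in this rectangle, letting $\sigma\to0$ in Proposition \ref{prop:ci}, and change nothing else. Theorem \ref{thm:plastic} follows.

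\subsection{Failure of $\varepsilon$-independent estimates}\label{sec:noeps}

Take the data and parameters of Theorem \ref{thm:plastic}, but now with any $\omega\in[0,1)$ and with $\Phi^{\rm S}_\varepsilon$ or $\Phi^{\rm H}_\varepsilon$. We claim that there is no $T>0$ such that, along a sequence $\varepsilon\to0^+$, the solutions exist in $[0,T]$ and $(\vec u,h,A)$ is bounded in $L^\infty(0,T;H^3)$.

Suppose otherwise. The uniqueness in Theorem \ref{thm:wp} applies from every initial time. Translation and reflection in $x_2$ therefore show that the solutions are unidirectional. After decreasing $T$, the thickness is uniformly bounded below. By \eqref{dtv}, the material derivative of $u$ is bounded in $L^2(0,T;L^2)$. So is $\partial_{x_1}s$, where $s:=p(\Sigma_{11}-1)$.

By interpolation, the velocities are equicontinuous in time with values in $C^2(\mathbb T)$. Hence, for a time independent of $\varepsilon$, the function $\partial_{x_1}u$ has a zero $x_\varepsilon(t)$, and $\partial_{x_1}^2u\le-c$ in a neighborhood of it of fixed size. At $x_\varepsilon\mp\sqrt\varepsilon$ we then have $\Sigma_{11}\to\pm k$, so $\pm s\ge c$. This forces $\norm{\partial_{x_1}s(t)}{L^2}^2\gtrsim\varepsilon^{-1/2}$, a contradiction.

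\section{Ill-posedness of \eqref{sys} with Hibler's cut-off}\label{sec:vp}

We prove Theorem \ref{thm:vp}, so now $z_*>0$. Let $\gamma>0$ be small. Under \eqref{U}, if $(\vec u,h,A)$ is a solution with force $\gamma F$, then $(\vec u,h/\gamma,A)$ is a solution with force $F$. We may therefore replace $F$ by $\gamma F$.

We shall take $3/4<V_\ini<5/4$ and $A_\ini:=1/(2V_\ini)$. Then $P=P(V)$ is independent of $y$. Expanding it in powers of $1/V$ shows that $P'<0$ and $(VP')'>0$.

\subsection{An auxiliary viscous system}

Let $I=[-\ell,\ell]$, and let $0\le\varphi\le1$ be smooth and periodic, and positive exactly in $(-\ell,\ell)$ within one period. Consider
\begin{equation}\label{aux}
\begin{gathered}
V_t=u_y-\gamma\varphi,\qquad u_t=s_y+\gamma(V+\gamma t\varphi)F(u),\\
s=P(V)\Bigl(\frac{kz}{z_*}-1\Bigr),\qquad z:=\frac{V_t}{V}.
\end{gathered}
\end{equation}
This is a one-dimensional compressible Navier--Stokes system with smooth positive viscosity and smooth sources. For smooth periodic data with $V_\ini>0$ and $u_\ini\ne U_{\rm w}$, it has a smooth local solution \cite{VH}.

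Define $X$ by $X_t=u$ and $X_y=V+\gamma t\varphi$. Then $(X,s)$ satisfies \eqref{1d-mom}. Outside $I$ it also satisfies \eqref{1d-law}, provided that $|z|\le z_*$. We choose the data so that this holds, and so that $(X,s)$ is a subsolution inside $I$.

\subsection{Choice of the initial data}

Put $\mathcal N(V):=-z_*(k-1)P'(V)/(kP(V))>0$. Let $z_\ini$ be smooth, equal to $z_*$ in $I$, and less than $z_*$ elsewhere. Near $I$, define $(V_\ini,u_\ini)$ by the ordinary differential equations in $y$
\begin{equation}\label{data}
\begin{gathered}
\Bigl(P(V)\Bigl(\frac{kz_\ini}{z_*}-1\Bigr)\Bigr)_{yy}+\gamma\bigl(VF(u)\bigr)_y=V\bigl(z_\ini^2-\gamma\varphi\,\mathcal N(V)\bigr),\\
u_y=Vz_\ini+\gamma\varphi,\qquad V(0)=1,\quad V_y(0)=0,\quad u(0)=U_{\rm w}+z_*+2.
\end{gathered}
\end{equation}
Since $u_{ty}=V_{tt}=V(z_t+z^2)$ in \eqref{aux}, these equations say that
\begin{equation}\label{zt}
z=z_\ini,\qquad z_t=-\gamma\varphi\,\mathcal N(V)\le0\qquad\text{at }t=0,\text{ near }I.
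\end{equation}

All time derivatives at $t=0$ are determined locally by the data, and depend continuously on $\gamma$. For $\gamma=0$, at $t=0$ and in $I$, we have
\[
s_t=(k-1)z_*VP'(V),\qquad V(z_{tt}+z_*^3)=V_{ttt}=s_{tyy}.
\]
At $y=0$, \eqref{data} gives $(k-1)P'V_{yy}=z_*^2$. Therefore
\[
z_{tt}(0,0)=z_*^3\Bigl(\frac{(VP')'}{P'}-1\Bigr)\Big|_{V=1}<0.
\]
When $\gamma=0$, the equations \eqref{data} in $I$ do not involve $\ell$. We may thus fix $\ell<1/10$ so small that $z_{tt}(0,\cdot)<0$ and $|V_\ini-1|<1/4$ in $I$. For small $\gamma$ these inequalities persist, and \eqref{data} is solvable in a fixed neighborhood of $I$ contained in $(-1/10,1/10)$.

Extend $V_\ini$ from a neighborhood of $I$ to a smooth periodic function with values in $(3/4,5/4)$ and integral $1$ over a period. The neighborhood contributes at most $1/4$ to this integral. Hence $z_\ini$ can be extended so that
\[
|z_\ini|<z_*\quad\text{outside }I,\qquad\int(V_\ini z_\ini+\gamma\varphi)\,dy=0.
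\]
Then $u_\ini'=V_\ini z_\ini+\gamma\varphi$ defines a periodic velocity with $u_\ini>U_{\rm w}$. In Eulerian variables, for small $\gamma$,
\[
\triangle(e(\vec u_\ini))=k|z_\ini+\gamma\varphi/V_\ini|\le\triangle_*+2k\gamma<\triangle'.
\]
By \eqref{zt} and the sign of $z_{tt}$ near $I$, the solution of \eqref{aux} satisfies $|z|\le z_*$ everywhere for a short time.

\subsection{Non-uniqueness of solutions}

In $I$, for a short time, $s>0$. Moreover $Q(0)=V_\ini$, and $V$ is the history $V^0$ of Section \ref{sec:sub}. Differentiating $(k-1)P(Q)=P(V)(kz/z_*-1)$ at $t=0$ gives
\[
g(0)=-\frac{z_t(0)}{\mathcal N(V_\ini)}=\gamma\varphi,\qquad\text{and, if }\gamma=0,\qquad g_t(0)=-\frac{z_{tt}(0)}{\mathcal N(V_\ini)}>0.
\]
The kernel $L$ in \eqref{K} is smooth for small times, whatever the sign of $g$. Let $\nu$ be the smooth solution of
\[
\int_0^tL(t,\tau)\nu(\tau)\,d\tau=t.
\]
Then $\nu(0)=1$, and $\nu_t(0)=-B_V(y,V_\ini,s(0))$ is bounded uniformly in $\gamma$. We fix $\gamma>0$ so small that $(g/\nu)_t=g_t-\gamma\varphi\nu_t>0$ at $t=0$, throughout $I$. Then $\nu>0$ and $(g/\nu)_t>0$ in $[0,T]\times I$ for some $T>0$.

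For $|y|<\ell$, it follows that $g>0$. Since $X_y-V^0=\gamma t\varphi$, equation \eqref{volterra} gives
\[
\mu=\frac{\gamma\varphi}{g/\nu},
\]
which satisfies \eqref{mucond}. Thus $(X,s)$ is a subsolution in $[0,T]\times I'$ for every compact interval $I'\subset(-\ell,\ell)$.

Divide $(-\ell,\ell)$ into a locally finite family of such intervals, and apply Proposition \ref{prop:ci} in each, with $\sigma\le1$. The resulting functions $\tilde X,\tilde X_t,\tilde s$ are uniformly Lipschitz, and they agree with $X,X_t,s$ at all division points. Together with $(X,s)$ outside $I$, they form a solution of \eqref{1d} on the whole circle. Varying $\sigma$ in one of the intervals gives infinitely many such solutions, with a common bound on $\tilde X_{ty}$. This completes the proof of Theorem \ref{thm:vp}.

\end{document}
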